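\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PLS}{\textsf{PLS}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}

\title{The Complexity of Matroid Resource Buying Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{resource buying game}, every player selects a feasible set of resources and offers payments towards their load-dependent costs. Harks and Peis proved that a pure Nash equilibrium (PNE) exists if the costs are concave and the feasible sets are the bases of matroids. They gave a polynomial-time algorithm for players of equal demand, whereas their proof for general demands is not efficient.

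We determine the complexity of the problem in terms of the admissible demands and the number of affine pieces of the cost functions. With one piece, that is, a setup cost plus a linear term, a PNE can be computed in polynomial time for arbitrary demands and matroids. With two pieces, the problem is \PLS-complete for every pair of distinct demands, even if each player needs a single resource. For fixed costs, we turn any given solution into an exact PNE of no greater cost in polynomial time; for concave costs, this task is \PLS-complete even with unit demands. Finally, we show that matroids are necessary for the existence of equilibria already for two unweighted players and fixed costs.
\end{abstract}

\section{Introduction}

Resource buying games describe selfish users who finance a common infrastructure without a prescribed rule for dividing its cost. There is a set $N$ of players and a set $E$ of resources. Player $i$ has a demand $d_i$ and a family $\cS_i\subseteq 2^E$ of configurations, for example single machines or the spanning trees of a graph. She chooses a configuration and announces a payment for each resource. A resource is available once the payments cover its cost, which depends on the total demand of its users. Every player wants her configuration to be available at the smallest expense to herself.

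We consider concave costs, which express economies of scale, and configurations that are the bases of a matroid. Such games always have a pure Nash equilibrium (PNE). We ask when one can be found efficiently.

\subsubsection*{Previous Work.}
Arbitrary cost sharing was introduced for network design by Anshelevich et al.~\cite{ADTW}. Cardinal and Hoefer~\cite{CH} studied it for covering and facility location. They showed that cheap equilibria exist if each player has a single constraint, and they gave algorithms for cheap \emph{approximate} equilibria. Hoefer~\cite{Hoefer} added economies of scale and computed exact equilibria for unweighted players who each cover one element. The inefficiency of equilibria under load-dependent costs is studied in~\cite{GKT}.

Our starting point is the work of Harks and Peis~\cite{HP}, whose main result on concave costs has three parts. Unweighted matroid games have a PNE that can be computed in polynomial time. In weighted matroid games, every social optimum is supported by a PNE. And every non-matroid anti-chain gives rise to a weighted game with load-dependent costs that has no PNE. Since social optima are \NP-hard to compute, the second part gives no efficient algorithm. To our knowledge, the complexity of the weighted case has remained open, even for singleton configurations.

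\subsubsection*{First Insights.}
For unweighted singleton games, the algorithm of~\cite{HP} repeatedly serves the player whose cheapest option is most expensive. Two demands suffice to defeat this rule. Let resource $e$ have fixed cost $3$, and let $c_g(x)=\min\{2x,4\}$. Player~1 has demand $2$ and may use $e$ or $g$, while player~2 has demand $1$ and must use $g$. The rule lets player~1 buy $e$ for $3$, and then player~2 buys $g$ for $2$. Now player~1 can join $g$ for $c_g(3)-c_g(1)=2$, and she deviates.

The function $c_g$ also shows where hardness comes from. Its values $2,4,4$ at the loads $1,2,3$ can be read as a fixed cost of $2$, plus a price per unit of demand that is $0$ for player~2 and $1$ for player~1. A resource can thus act as a fixed-cost resource for two players who face \emph{different} unit prices. We will use long chains of such resources to carry information from low prices to high ones, which allows a circuit to overwrite its own input.

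\subsubsection*{Our Results and Outline.}
We say that a cost function has $r$ \emph{pieces} if, on positive loads, it is the minimum of $r$ affine functions. Our main result is the following classification.

\begin{theorem}\label{t:main}
Fix a non-empty set $\cD$ of positive integers and an integer $r\ge1$. Consider matroid resource buying games with demands in $\cD$ and cost functions with at most $r$ pieces. A PNE can be computed in polynomial time if $|\cD|=1$ or $r=1$. In every other case the problem is \PLS-complete, even for singleton games.
\end{theorem}

The case $|\cD|=1$ is the theorem of Harks and Peis. In Section~\ref{s:affine} we give the algorithm for $r=1$, and in Section~\ref{s:hard} we prove hardness. The problem stays hard if all players but one have the same demand.

In Section~\ref{s:cheap} we look for equilibria of small cost. With $n$ players, the algorithm of~\cite{HP} can miss the optimum by a factor arbitrarily close to $n$, even for fixed costs. For fixed costs we convert any configuration profile into an exact PNE that is no more expensive. This gives the factor $1+\frac12+\dots+\frac1n$, which is asymptotically optimal. With two pieces, the conversion is \PLS-complete even for unit demands. In Section~\ref{s:non} we remove both the weights and the load dependence from the non-existence theorem of~\cite{HP}.

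\subsubsection*{Connection to Separable Cost Sharing.}
Harks, Hoefer, Huber and Surek~\cite{HHHS} showed that every profile of a matroid game with subadditive costs can be turned efficiently into one that is no more expensive and is an equilibrium under a suitable \emph{separable protocol}. Such a protocol may charge a deviating player the entire cost of a resource that she joins, while in our games she pays only the increase. Every PNE in our sense can be enforced by a protocol~\cite[Proposition~1]{HHHS}. Our results show that their conversion can be strengthened to arbitrary cost sharing for fixed costs, and that for concave costs it cannot, unless all problems in \PLS{} are solvable in polynomial time.

\section{Preliminaries}

\paragraph{The Model.}
Let $n=|N|$ and $m=|E|$. Demands are positive integers, and a game is \emph{unweighted} if they all equal $1$. For a \emph{profile} $S=(S_i)_{i\in N}$ with $S_i\in\cS_i$, let $N_e(S)=\{i: e\in S_i\}$ and $\ell_e(S)=\sum_{i\in N_e(S)}d_i$. The cost of $S$ is $c(S)=\sum_e c_e(\ell_e(S))$. A strategy of player $i$ is a pair $(S_i,p_i)$ with $p_i\in\mathbb{R}_+^E$. Resource $e$ is \emph{bought} if $\sum_i p_i^e\ge c_e(\ell_e(S))$. The private cost of $i$ is $\sum_e p_i^e$ if all of $S_i$ is bought, and infinite otherwise. In a PNE no player can lower her private cost by changing her own strategy.

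A cost function with $r$ pieces is given by non-negative rationals $f_{e,k},s_{e,k}$ through
\[
c_e(0)=0,\qquad c_e(x)=\min_{1\le k\le r}\,(f_{e,k}+s_{e,k}x)\quad\text{for }x>0.
\]
It is non-decreasing and concave, hence marginally non-increasing in the terminology of~\cite{HP}. We call it \emph{affine} if $r=1$, and \emph{fixed} if in addition its slope is zero.

\paragraph{Matroid Games.}
In a matroid game, each $\cS_i$ is the family $\cB_i$ of bases of a matroid on $E$, given by a polynomial-time independence test. Resources that $i$ cannot use are loops. In a \emph{singleton game} all bases have one element, and we call these elements the player's \emph{options}. We say that $(h,g)$ is an \emph{exchange pair} for a basis $B_i$ if $h\in B_i$, $g\notin B_i$ and $B_i-h+g\in\cB_i$. For a profile $B$ and $e\in B_i$, put
\[
\Delta_i^e=\min\bigl\{c_g(\ell_g(B)+d_i)-c_g(\ell_g(B)) : (e,g)\text{ is an exchange pair for }B_i\bigr\},
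\]
where $\min\emptyset=\infty$. We call $B$ \emph{stable} if
\begin{equation}\label{e:stable}
c_e(\ell_e(B))\le\sum_{i\in N_e(B)}\Delta_i^e\qquad\text{for all }e\in E.
\end{equation}

\begin{lemma}[{\cite[Theorem 4.1 and the proof of Theorem 4.2]{HP}}]\label{l:HP}
In a matroid game with concave costs, there are payments $p$ making $(B,p)$ a PNE if and only if $B$ is stable, and such payments can be computed in polynomial time. If \eqref{e:stable} fails at $e$, then letting every user of $e$ make an exchange that attains $\Delta_i^e$ strictly lowers $c(B)$.
\end{lemma}

\paragraph{Local Search.}
By Lemma~\ref{l:HP}, finding a PNE belongs to the class \PLS{} of polynomial local search problems~\cite{JPY}. So does finding a PNE that costs no more than a given profile. Our reductions start from the \PLS-complete problem \textsc{Flip}~\cite{JPY}. An instance is a Boolean circuit $V$ whose outputs $V_1(x),\dots,V_\mu(x)$ are read as a binary number $V(x)$, most significant bit first. The task is to find an input $x$ that is \emph{locally optimal}: no flip of a single bit decreases $V(x)$.

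\section{An Algorithm for Weighted Games with Affine Costs}\label{s:affine}

Let $c_e(x)=f_e+s_ex$ for $x>0$, and write $a_{ie}=s_ed_i$. Our algorithm is a matroid version of the drop heuristic for facility location~\cite{FLR}. It maintains a set $X\subseteq E$ and bases $B_i\subseteq X$, and it evaluates resources at the prices
\[
\pi_i(g)=\begin{cases}a_{ig}&\text{if }g\in X,\\ a_{ig}+f_g&\text{if }g\notin X.\end{cases}
\]
For $h\in X$, the \emph{loss} of player $i$ is $u_i(h)=0$ if $h\notin B_i$, and otherwise
\[
u_i(h)=\min\{\pi_i(g):(h,g)\text{ is an exchange pair for }B_i\}-a_{ih}.
\]
The \emph{gain} of $h$ is $\gamma(h)=f_h-\sum_i u_i(h)$, which may be $-\infty$.

\begin{algorithm}[ht]
\caption{\textsc{Equilibria for Affine Costs}}\label{a:drop}
\begin{algorithmic}[1]
\STATE $X\leftarrow E$; for each $i$, let $B_i$ be a basis minimizing $\sum_{e\in B_i}a_{ie}$
\WHILE{some resource in $X$ has positive gain}
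\STATE choose $e\in X$ of maximum gain
\STATE for each $i$ with $e\in B_i$, choose an exchange pair $(e,e_i)$ minimizing $\pi_i(e_i)$, and set $B_i\leftarrow B_i-e+e_i$
\STATE $X\leftarrow X-e$
\ENDWHILE
\STATE \textbf{return} $B$
\end{algorithmic}
\end{algorithm}

The point of choosing the \emph{maximum} gain is that no player ever wants to return to a dropped resource. To prove this, we use a standard fact whose proof is in the appendix.

\begin{lemma}\label{l:exchange}
Let $(e,e')$ be an exchange pair for a basis $A$. Suppose that $(h,g)$ is an exchange pair for $A-e+e'$ but not for $A$. Then $h=e'$ or $(h,e')$ is an exchange pair for $A$. Likewise, $g=e$ or $(e,g)$ is an exchange pair for $A$.
\end{lemma}

\begin{theorem}\label{t:affine}
For every weighted matroid game with affine costs, Algorithm~\ref{a:drop} returns a stable profile after at most $m$ iterations.
\end{theorem}

\begin{proof}
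For $h\in X$ let $\varphi_i(h)=a_{ih}+f_h-\sum_{j\ne i}u_j(h)$. Whenever $u_i(h)$ is finite,
\begin{equation}\label{e:phi}
\varphi_i(h)=a_{ih}+u_i(h)+\gamma(h).
\end{equation}
We show that the following invariants hold for every player $i$.
\begin{itemize}
\item[(I1)] $B_i\subseteq X$, and $u_i(h)\ge0$ for all $h\in X$.
\item[(I2)] If $(h,g)$ is an exchange pair for $B_i$ and $g\notin X$, then $\varphi_i(h)\le a_{ig}+f_g$.
\end{itemize}
Both hold initially. Consider an iteration that drops $e$, and mark the quantities after it by a prime. Since $\gamma(e)>0$, all $u_i(e)$ are finite. Put $e_i=e$ for the players with $e\notin B_i$. Then every player satisfies
\begin{equation}\label{e:price}
\pi_i(e_i)=a_{ie}+u_i(e)=\varphi_i(e)-\gamma(e)<\varphi_i(e).
\end{equation}
If $e\in B_i$, then \eqref{e:price} and (I2) imply $e_i\in X$. Hence $B_i'\subseteq X'$.

Call an exchange pair $(h,g)$ for $B_i'$ \emph{old} if it is also an exchange pair for $B_i$ and $g\ne e$, and \emph{new} otherwise. Let $(h,g)$ be new. We have
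\begin{itemize}
\item[(i)] $h=e_i$, or $(h,e_i)$ is an exchange pair for $B_i$;
\item[(ii)] $g=e$, or $(e,g)$ is an exchange pair for $B_i$.
\end{itemize}
For $e\in B_i$ this is Lemma~\ref{l:exchange}, and for $e\notin B_i$ it holds because $g=e=e_i$. If $h=e_i$, then $h\in X\setminus B_i$ and $u_i(h)=0$. So both cases of (i) give
\begin{equation}\label{e:one}
a_{ih}+u_i(h)\le\pi_i(e_i).
\end{equation}
From (ii) we obtain
\begin{equation}\label{e:two}
\pi_i(e_i)\le\pi_i'(g),\qquad\text{and}\qquad \varphi_i(e)\le a_{ig}+f_g\ \text{ if }g\notin X'.
\end{equation}
Indeed, for $g=e$ both claims follow from \eqref{e:price} and $\varphi_i(e)\le a_{ie}+f_e$, which holds by (I1). For $g\neq e$ they follow from the choice of $e_i$ and from (I2).

By \eqref{e:one} and \eqref{e:two}, every new pair satisfies $a_{ih}+u_i(h)\le\pi_i'(g)$. Old pairs satisfy this by the definition of $u_i(h)$. Hence $u_i'(h)\ge u_i(h)$ for $h\in B_i'$, while both values are zero for $h\in X'\setminus B_i'$. This preserves (I1). It also gives $\varphi_i'\le\varphi_i$ on $X'$, which preserves (I2) for old pairs. For a new pair with $g\notin X'$, we combine \eqref{e:phi}--\eqref{e:two} with $\gamma(h)\le\gamma(e)$:
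\[
\varphi_i'(h)\le a_{ih}+u_i(h)+\gamma(h)\le\pi_i(e_i)+\gamma(e)=\varphi_i(e)\le a_{ig}+f_g .
\]
This proves the invariants.

Each iteration removes one element of $X$. At the end, $f_e\le\sum_{i\in N_e(B)}u_i(e)$ for all $e\in X$. Resources outside $X$ are unused, so joining a resource $g$ costs player $i$ at least $\pi_i(g)$. Thus $\Delta_i^e\ge a_{ie}+u_i(e)$, and summing over $i\in N_e(B)$ gives \eqref{e:stable}.
\end{proof}

The proof does not use the product form of $a_{ie}$. It therefore also yields stable profiles for arbitrary player-specific connection costs, as in facility location.

\section{Games with Two Demands}\label{s:hard}

The next theorem completes the proof of Theorem~\ref{t:main}.

\begin{theorem}\label{t:hard}
Let $d<D$ be positive integers. Computing a PNE is \PLS-complete for singleton games with demands in $\{d,D\}$, at most four options per player, and cost functions with at most two pieces.
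\end{theorem}

Two ideas in the reduction go back to Krentel~\cite{Krentel}: a circuit is evaluated by means of decreasing weights, and its output is written to a copy of the input that is not in use. A common register for the bits of the objective appears in the work of Scheder and Tantow~\cite{ST}. The difficulty here is that costs depend on the load alone, and that all we know about an equilibrium is the single inequality \eqref{e:stable} per resource.

\subsection{Certificates for Local Optimality}

Let $V$ be an instance of \textsc{Flip}. Let $z(x)\in\{0,1\}^q$ list the values of all nodes of $V$ on input $x$, including the input nodes, and let $o_j$ be the position of the $j$-th output. Let $\Phi$ be the usual CNF formula, with at most three literals per clause, whose satisfying assignments are the vectors $z(x)$. For $y\in\{0,1\}^\mu$ and $1\le j\le\mu$, define the CNF formula
\[
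J_j(z,y)=\Phi(z)\wedge\neg z_{o_j}\wedge\bigwedge_{k<j}(\neg z_{o_k}\vee y_k).
\]
Given $y$ and vectors $z^1,\dots,z^\mu\in\{0,1\}^q$, let $\hat x$ be the input part of $z^j$ for the largest $j$ with $y_j=0$. If there is no such $j$, let $\hat x=0$. Let $x^+$ be the first neighbor of $\hat x$ of minimum value, and put $\hat z=z(x^+)$. The vector $\hat z$ can be computed in polynomial time from $y$ and those $z^j$ with $y_j=0$.

\begin{lemma}\label{l:cert}
Suppose that $J_j(z^j,y)$ is true whenever $y_j=0$, and that $J_j(\hat z,y)$ is false whenever $y_j=1$. Then $\hat x$ is locally optimal.
\end{lemma}

\begin{proof}
The first assumption and the choice of $\hat x$ give $V_k(\hat x)\le y_k$ for all $k$. If $\hat x$ is not locally optimal, then $V(x^+)<V(\hat x)\le y$ as binary numbers. At the first position $j$ where $V(x^+)$ and $y$ differ, we have $V_j(x^+)=0$ and $y_j=1$. Then $J_j(\hat z,y)$ is true, a contradiction.
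\end{proof}

\subsection{Gates and Switches}\label{s:gates}

We rescale loads so that the demands are $1$ and $\rho=D/d$. Each player $i$ receives a \emph{level} $\lambda_i$. The \emph{reduced cost} of a resource $e$ with user set $U$ is
\[
c_e\Bigl(\sum_{i\in U}d_i\Bigr)-\sum_{i\in U}\lambda_id_i .
\]
In a singleton game, passing to reduced costs subtracts the same amount from both sides of \eqref{e:stable}, and it changes $c(B)$ by a constant. \emph{In the reductions, all costs of user sets and all values $\Delta_i^e$ are understood to be reduced.} For the same reason we may use negative slopes, since adding one large linear function to every $c_e$ at the end makes all slopes non-negative. We use two kinds of resources, each with a \emph{weight} $w>0$.

A \emph{gate} has reduced cost $w$ for every non-empty set of users. It is \emph{on} if it is used, and \emph{off} otherwise. We can realize a gate in two situations.
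\begin{itemize}
\item[(G1)] All potential users have the same level $\lambda$. Take $c(x)=w+\lambda x$.
\item[(G2)] There are two potential users, one of demand $1$ and level $\lambda$, and one of demand $\rho$ and level $\lambda+\delta$, where $0\le\delta\le(1-1/\rho)w$. Take
\[
c(x)=\min\{(\lambda+w)x,\ w+\rho\delta+\lambda x\}.
\]
Then $c(1)=w+\lambda$, $c(\rho)=w+\rho(\lambda+\delta)$ and $c(1+\rho)=w+\lambda+\rho(\lambda+\delta)$.
\end{itemize}

A \emph{switch} with parameter $L>0$ has potential users of demand $1$ only: $\kappa\in\{1,2\}$ \emph{keepers} of level $0$, and any number of \emph{guests} of level $-L$. Its cost function is
\[
c(x)=\min\{w,\ w+L(\kappa-x)\}.
\]
If it is used, with $k$ guests present and $a$ keepers absent, its reduced cost is $w+L\min\{k,a\}$. A switch is \emph{on} if all its keepers use it, and \emph{off} otherwise. A guest can join a switch that is on at cost $0$. A keeper can always join at cost at most $w$, and at cost at most $0$ if the switch is already used. We call a profile \emph{clean} if every switch that is used by a guest is on.

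A player may have a designated option, her \emph{head}. This is a gate or a switch of which she is a keeper, so joining it costs her at most its weight. The \emph{feeders} of a gate $g$ are the players with head $g$. We call $g$ \emph{dominant} if all its other potential users have heads, and the sum over these users of the weights of their heads is less than the weight of $g$.

\begin{lemma}\label{l:gate}
Let $B$ be stable and let $g$ be a dominant gate.
\begin{itemize}
\item[(a)] If $\Delta_i^g\le0$ for every feeder $i$ of $g$ who uses $g$, then $g$ is off.
\item[(b)] Suppose that $B$ is clean and no feeder of $g$ is a keeper. Then $g$ is off if and only if each of its feeders has an option other than $g$ that is on.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Every user of $g$ who is not a feeder can move to her head. By dominance, the right side of \eqref{e:stable} is less than the weight of $g$, so $g$ is unused.

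(b) If $g$ is off, each feeder uses another option, which is on because $B$ is clean. Conversely, a feeder can join an option that is on at cost $0$, so (a) applies.
\end{proof}

In particular, let $g$ have one feeder with options $\{g',g\}$ for each $g'$ in some set of gates. Then $g$ computes the NAND of these gates, with ``on'' read as $1$. A gate without feeders is the constant $0$. In this way we can build any Boolean circuit.

\subsection{The Construction}

The game consists of $\mu$ blocks, wires, and a control circuit. Block $j$ works at level $-L_j$, where $L_1>\dots>L_\mu>0$ are chosen below. Players have demand $1$ unless stated otherwise.

\paragraph{Blocks.}
Block $j$ contains a gate $Y_j$. For each $t\le q$, it also contains a switch $Z^0_{j,t}$ of weight $1$ and a switch $Z^1_{j,t}$ of weight $2$, both with parameter $L_j$. It has the following players.
\begin{itemize}
\item For each $t$, an \emph{agent} of level $0$ with options $Z^0_{j,t}$ and $Z^1_{j,t}$. She is the only keeper of $Z^0_{j,t}$ and one of the two keepers of $Z^1_{j,t}$.
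\item For each $t$, a \emph{writer} of level $0$. She is the second keeper of $Z^1_{j,t}$, which is her head. Her other option is the output gate $O_t$ of the control circuit.
\item For each clause of $J_j$, a \emph{clause player} of level $-L_j$ with head $Y_j$. She has one more option per literal: $Z^1_{j,t}$ for $z_t$, $Z^0_{j,t}$ for $\neg z_t$, and a gate $Y_{k,j}$, defined below, for $y_k$.
\end{itemize}

\paragraph{Wires.}
A \emph{wire} from a set $S$ of resources in block $k$ to a level $\lambda\in(-L_k,0]$ consists of new gates $g_1,\dots,g_{2R}$ and new players $P_1,\dots,P_{2R}$. Player $P_1$ has options $S\cup\{g_1\}$, and $P_l$ has options $\{g_{l-1},g_l\}$ for $l>1$. The head of $P_l$ is $g_l$. Her demand is $1$ for odd $l$ and $\rho$ for even $l$. Her level is
\[
-L_k+\lfloor l/2\rfloor\,\delta,\qquad\text{where }\delta=(\lambda+L_k)/R.
\]
We call $g_{2R}$ the \emph{end} of the wire. The following wires start in block $k$:
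\begin{itemize}
\item for each $j>k$, a wire from $\{Y_k\}$ to level $-L_j$, whose end is $Y_{k,j}$;
\item a wire from $\{Y_k\}$ to level $0$;
\item for each $t$, a wire from $\{Y_k,Z^0_{k,t}\}$ to level $0$.
\end{itemize}

\paragraph{The Control Circuit.}
The bits $y_k$ and $y_k\vee\neg z^k_t$ determine $y$ and all $z^k$ with $y_k=0$. Take a NAND circuit of polynomial size $T$ that computes $\neg\hat z_1,\dots,\neg\hat z_q$ from these bits, at its gates $O_1,\dots,O_q$. Build it from $T$ gates with feeders of level $0$. Its inputs are the ends of the corresponding wires to level $0$.

\paragraph{Weights.}
Let $K\ge2$ bound the number of potential users of any resource. This number does not depend on $R$. Put
\[
M=4K,\qquad R=DM^2,\qquad W_j=M^{T+2(\mu+1-j)}\quad(1\le j\le\mu+1),\qquad L_j=MW_j.
\]
The control gates get the weights $M^T,\dots,M^1$ in topological order, and $Y_j$ gets weight $W_j$. In a wire starting in block $k$, gate $g_l$ gets weight $\bigl(2-\frac{l}{2R}\bigr)W_k/M$.

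All gates are realizable. The odd gates of a wire fall under (G2), because
\[
0\le\delta\le\frac{L_k}{R}=\frac1D\cdot\frac{W_k}{M}\le\Bigl(1-\frac1\rho\Bigr)\frac{W_k}{M}.
\]
All other gates fall under (G1).

All gates are dominant as well. A wire gate $g_l$ with $l<2R$ has one potential user besides its feeder, and her head $g_{l+1}$ is lighter. For any other gate, of weight $w$ say, it suffices that each relevant head has weight at most $2w/M$, since $K\cdot2w/M<w$. There are three cases.
\begin{itemize}
\item For a control gate, the heads are later control gates or switches of weight $2$.
\item For $Y_k$, they are first gates of wires, of weight less than $2W_k/M$.
\item The end of a wire from block $k$ has weight $W_k/M=MW_{k+1}$. The heads are control gates or gates $Y_j$ with $j>k$, of weight at most $W_{k+1}$.
\end{itemize}
The game has polynomial size, and all its numbers have polynomial bit length.

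\subsection{Correctness}

\begin{proof}[Proof of Theorem~\ref{t:hard}]
Let $B$ be stable. We first show that $B$ is clean. A switch in block $j$ that is off and has a guest costs more than $L_j$. Each of its users has an alternative of cost at most $W_j$: her head for a guest, the other switch for the agent, and $O_t$ for the writer. As $KW_j<L_j$, this contradicts \eqref{e:stable}.

Hence Lemma~\ref{l:gate}(b) applies to every gate. In a wire from $S$, gate $g_1$ is off exactly when some resource of $S$ is on, and each further gate negates its predecessor. So the end of the wire is on exactly when some resource of $S$ is on.

Let $y_j=1$ if $Y_j$ is on, and $y_j=0$ otherwise. Let $z^j_t=b$ if the corresponding agent uses $Z^b_{j,t}$. Then $Z^0_{j,t}$ is on if and only if $z^j_t=0$, and $Z^1_{j,t}$ is on only if $z^j_t=1$. It follows that $Y_{k,j}$ is on if and only if $y_k=1$. Moreover, the control circuit receives the intended inputs, so $O_t$ is on if and only if $\hat z_t=0$. We verify the two assumptions of Lemma~\ref{l:cert}.

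Let $y_j=0$. Every clause player of block $j$ has an option other than $Y_j$ that is on, so her clause contains a true literal. Thus $J_j(z^j,y)$ is true.

Let $y_j=1$. Every guest of a switch in block $j$ has the option $Y_j$, which she can join at cost $0$. We claim that $Z^{\hat z_t}_{j,t}$ is on for every $t$.
\begin{itemize}
\item If $\hat z_t=1$, then $O_t$ is off, so the writer uses $Z^1_{j,t}$. If the agent used $Z^0_{j,t}$, all users of this switch would have alternatives of cost at most $0$, although it costs $1$. Hence both keepers use $Z^1_{j,t}$.
\item If $\hat z_t=0$, then $O_t$ is on. Suppose that the agent uses $Z^1_{j,t}$, which then costs at least $2$. She has an alternative of cost at most $1$, and every other user has one of cost $0$. This contradicts \eqref{e:stable}, so she uses $Z^0_{j,t}$.
\end{itemize}
If $J_j(\hat z,y)$ were true, each clause player of block $j$ would therefore have an option other than $Y_j$ that is on. Then $Y_j$ would be off by Lemma~\ref{l:gate}(b). Thus $J_j(\hat z,y)$ is false.

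By Lemma~\ref{l:cert}, the input $\hat x$, which can be read off from $B$, is locally optimal.
\end{proof}

\begin{corollary}
The problem remains \PLS-complete if one player has demand $D$ and a partition matroid, and all other players have demand $d$ and singleton configurations.
\end{corollary}

\begin{proof}
The players of demand $D$ in the construction have pairwise disjoint option sets. Replace them by one player who must pick one resource from each of these sets. Condition \eqref{e:stable} does not change.
\end{proof}

\section{Equilibria of Small Cost}\label{s:cheap}

Suppose that each player chooses between a private resource of fixed cost $1$ and a common resource of fixed cost $1+\varepsilon$. The algorithm of~\cite{HP} then buys all $n$ private resources. One would prefer to start from a good profile and stabilize it without raising its cost. Lemma~\ref{l:HP} does so in finitely many steps. For fixed costs we obtain a polynomial bound by spending the savings on the cheapest resources and removing the superfluous ones at the end.

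Let $E=\{1,\dots,m\}$ with fixed costs $f_1\le\dots\le f_m$, and write $f(X)=\sum_{e\in X}f_e$. A set $X$ is \emph{feasible} if it contains a basis of every player. For feasible $X$, player $i$ is \emph{critical} for $e\in X$ if $X-e$ contains no basis of $i$. A \emph{substitute} for her is then a resource $g\notin X$ such that $X-e+g$ contains a basis of $i$. We call $e$ \emph{replaceable} if every critical player has a substitute, and the cheapest substitutes $g_i$ satisfy $\sum_{i\text{ critical}}f_{g_i}<f_e$. To \emph{replace} $e$ means to remove it and add all $g_i$.

\begin{algorithm}[ht]
\caption{\textsc{Stabilizing a Profile $B$ under Fixed Costs}}\label{a:fixed}
\begin{algorithmic}[1]
\STATE $C\leftarrow c(B)$; $X\leftarrow\bigcup_iB_i$; $k\leftarrow0$
\REPEAT
\IF{$k<m$ and $f(X\cup\{k+1\})\le C$}
\STATE $X\leftarrow X\cup\{k+1\}$; $k\leftarrow k+1$
\ELSIF{some $e\in X$ with $e>k$ is replaceable}
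\STATE replace $e$
\ENDIF
\UNTIL{neither case applies}
\STATE for $e=k,k-1,\dots,1$, remove $e$ from $X$ if $X-e$ is feasible
\STATE \textbf{return} any profile of bases contained in $X$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{t:fixed}
For every profile $B$ of a matroid game with fixed costs, Algorithm~\ref{a:fixed} returns a stable profile of cost at most $c(B)$, after at most $m(m+1)/2$ replacements.
\end{theorem}

\begin{proof}
During the main loop, $X$ is feasible, contains $\{1,\dots,k\}$, and satisfies $f(X)\le C$.

Fix $e$ and consider $F=f(X\cap\{e,\dots,m\})$ as long as $k<e$. A replacement of $e'$ adds resources of total cost less than $f_{e'}$, and all of them precede $e'$. Hence $F$ never increases, and each replacement of $e$ lowers it by $f_e>0$. Immediately before such a replacement the first case does not apply, so $f(X)>C-f_{k+1}\ge C-f_e$. At that moment
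\[
C\ \ge\ F\ \ge\ f(X)-(e-1)f_e\ >\ C-e\cdot f_e.
\]
Thus resource $e$ is replaced at most $e$ times.

Let $X^*$ be the final set and let $e\in X^*$. If $i$ is critical for $e$ in a set $X\supseteq X^*$, then she is critical in $X^*$, and each of her substitutes in $X^*$ is also a substitute in $X$. If $e>k$, then $e$ was not replaceable at the end of the main loop, so it is not replaceable in $X^*$. If $e\le k$, then some player was critical for $e$ when its removal was tested, and at that time $X\supseteq\{1,\dots,e\}$. All her substitutes therefore cost at least $f_e$, and again $e$ is not replaceable in $X^*$.

In the returned profile, every player $i$ who is critical for $e$ uses $e$. If $(e,g)$ is an exchange pair for her basis, then $g$ is a substitute, so $g$ is unused and joining it costs $f_g$. Since $e$ is not replaceable, \eqref{e:stable} follows.
\end{proof}

\begin{corollary}
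In matroid games with fixed costs, a PNE of cost at most $H_n=1+\frac12+\dots+\frac1n$ times the optimum can be computed in polynomial time. For every $\varepsilon>0$, achieving the factor $(1-\varepsilon)\ln n$ is \NP-hard.
\end{corollary}

\begin{proof}
A set is feasible if and only if it maximizes the sum of the players' rank functions. This sum is integral, monotone and submodular, and it is at most $n$ on single elements. For such covering problems the greedy algorithm is an $H_n$-approximation~\cite{Wolsey}. Now apply Theorem~\ref{t:fixed}. Singleton games include set cover with $n$ elements, for which the lower bound is proved in~\cite{DS}.
\end{proof}

Although some PNE of an unweighted game with concave costs is easy to find, the analogue of Theorem~\ref{t:fixed} for these games is hard. The proof is in the appendix.

\begin{theorem}\label{t:cheaphard}
Given an unweighted singleton game whose cost functions have at most two pieces, and a profile $B$, it is \PLS-complete to find a PNE of cost at most $c(B)$.
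\end{theorem}

\section{Non-Matroid Strategy Spaces}\label{s:non}

The games without equilibrium in~\cite[Theorem 5.1]{HP} use two different demands and a load-dependent cost. This leaves room for a larger class of strategy spaces that guarantees a PNE in unweighted games, or under fixed costs. There is no such class.

\begin{theorem}\label{t:non}
Let $\cS$ be a non-empty anti-chain that is not the family of bases of a matroid. Then there is an unweighted two-player game with fixed costs that has no PNE and in which both configuration families are isomorphic to $\cS$.
\end{theorem}

The proof, given in the appendix, combines the structural lemma of Harks and Peis with a vertex cover game on a triangle, of the kind used by Cardinal and Hoefer~\cite{CH}.

\section{Conclusions and Open Questions}

Equilibria of matroid games with concave costs can be computed efficiently if the demands are equal or the costs are affine. Relaxing both conditions as little as possible already gives a \PLS-complete problem.

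For equilibria of small cost, our classification is not complete. We do not know whether Theorem~\ref{t:fixed} extends to affine costs. Theorem~\ref{t:cheaphard} also leaves open whether a PNE within a factor $O(\log n)$ of the optimum can be found efficiently in all unweighted matroid games with concave costs. Finally, it would be interesting to settle the complexity of weighted games with two options per player, or with a constant number of players.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{l:exchange}}

\begin{proof}
Let $A'=A-e+e'$. Suppose that $g\ne e$ and that $(e,g)$ is not an exchange pair for $A$. Then $g\notin A$, and the unique circuit in $A+g$ avoids $e$. It is therefore also the unique circuit in $A'+g$, and so it contains $h$. This makes $(h,g)$ an exchange pair for $A$, a contradiction. The other assertion is the same statement for the dual matroid, because $(h,g)$ is an exchange pair for $A$ if and only if $(g,h)$ is one for the dual basis $E\setminus A$.
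\end{proof}

\subsection{Proof of Theorem~\ref{t:cheaphard}}

\begin{proof}
We reduce \textsc{Flip} to a problem on Boolean variables, and then encode that problem as a game.

\medskip\noindent\emph{Step 1: Variables with targets.}
For $j=1,\dots,\mu$ in turn, introduce the variables
\[
\sigma^j_1,\dots,\sigma^j_{j-1},\quad\varepsilon_j,\quad z^j_1,\dots,z^j_q,\quad y_j.
\]
After them introduce $s_1,\dots,s_q$. Every variable has a \emph{target}, which is a function of earlier variables:
\[
\begin{array}{l|ccccc}
\text{variable}&\sigma^j_k&\varepsilon_j&z^j_t&y_j&s_t\\ \hline
\text{target}&y_k&[\sigma^j\ne(y_1,\dots,y_{j-1})]&\neg\varepsilon_j&\varepsilon_j&\hat z_t
\end{array}
\]
Here $[\,\cdot\,]$ denotes the truth value. Since $J_j(z,y)$ involves only $y_1,\dots,y_{j-1}$, the formula $J_j(z,\sigma^j)$ is defined. Let $\Psi$ be the conjunction, over all $j$ and $t$, of
\begin{align}
\varepsilon_j=0,\ y_j=0\quad&\Longrightarrow\quad J_j(z^j,\sigma^j),\label{e:A}\\
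\varepsilon_j=0,\ y_j=1,\ z^j_t=1\quad&\Longrightarrow\quad s_t\wedge J_j(s,\sigma^j).\label{e:B}
\end{align}
We write $\Psi$ as a CNF formula of polynomial size without tautological clauses. The all-ones assignment satisfies it. In a satisfying assignment, call a variable \emph{free} if flipping it preserves $\Psi$. Call the assignment \emph{settled} if every free variable equals its target. We claim that $\hat x$ is locally optimal in every settled assignment.

Suppose that $\varepsilon_j=1$. Then $y_j$ and all entries of $\sigma^j$ and $z^j$ are free, so $\sigma^j=(y_1,\dots,y_{j-1})$, $z^j=0$ and $y_j=1$. But then $\varepsilon_j$ is free and has target $0$, a contradiction. Hence $\varepsilon_j=0$. Setting $\varepsilon_j$ to $1$ always preserves $\Psi$, so its target must be $0$, that is, $\sigma^j=(y_1,\dots,y_{j-1})$. By \eqref{e:A}, $J_j(z^j,y)$ is true whenever $y_j=0$.

Now let $y_j=1$, and suppose that $J_j(s,y)$ is true. By \eqref{e:B} we have $z^j\le s$ coordinatewise. Each $z^j_t$ with $s_t=1$ is free and has target $1$, so $z^j=s$. Then $y_j$ is free and has target $0$, a contradiction. Thus $J_j(s,y)$ is false, and \eqref{e:B} forces $z^j=0$. Consequently no premise of \eqref{e:B} holds for any $j$, all $s_t$ are free, and $s=\hat z$. Lemma~\ref{l:cert} proves the claim.

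\medskip\noindent\emph{Step 2: The game.}
We use the gates and switches of Section~\ref{s:gates}, with all demands equal to $1$. For each variable $v$, create switches $Z_v^0,Z_v^1$ with two keepers each, and a gate $G_v$. Also create a NAND circuit that takes the gates $G_{v'}$ of the earlier variables as inputs and computes the negated target of $v$ at a gate $O_v$. The keepers are the following players:
\begin{itemize}
\item an agent with options $\{Z_v^0,Z_v^1\}$;
\item a writer with options $\{O_v,Z_v^1\}$ and head $Z_v^1$;
\item a reader with options $\{Z_v^0,G_v\}$ and head $G_v$.
\end{itemize}
These players and the feeders in the circuits have level $0$, so all gates fall under (G1). For each clause of $\Psi$, add a guest of level $-L$ whose options are the switches of its literals: $Z_v^1$ for $v$, and $Z_v^0$ for $\neg v$.

List the resources variable by variable. For each $v$, list its circuit in topological order, followed by $Z_v^1,Z_v^0,G_v$. Along this list, assign as weights decreasing powers of an integer larger than the number of players. Then every gate is dominant. Let the common parameter $L$ of the switches exceed the sum of all weights. A profile is then clean if and only if its total reduced cost is less than $L$.

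In the initial profile $B$, each agent uses her switch $Z_v^1$, each player with a head uses it, and each guest uses the switch of a positive literal of her clause. This profile is clean. Hence any stable profile of cost at most $c(B)$ is clean. Fix such a profile, and give $v$ the value $b$ if its agent uses $Z_v^b$.

If $v=0$, the reader can join $Z_v^0$ at cost at most $0$. So $G_v$ is off by Lemma~\ref{l:gate}(a), and $Z_v^0$ is on. If $v=1$, then $Z_v^0$ has no guests. The reader cannot be its only user, since $G_v$ is lighter, so $G_v$ is on. Likewise the agent cannot be the only user of $Z_v^1$, since $Z_v^0$ is lighter. As the profile is clean, $Z_v^1$ is on.

Thus $Z_v^b$ is on exactly when $v=b$, and $G_v$ is on exactly when $v=1$. The assignment satisfies $\Psi$ because the profile is clean. By Lemma~\ref{l:gate}(b), $O_v$ is on exactly when the target of $v$ is $0$.

Let $v$ be free. Every guest on the agent's switch has a true literal of another variable in her clause, and hence an alternative of cost $0$. Suppose that $v$ differs from its target.
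\begin{itemize}
\item If $v=0$, then $O_v$ is off and the writer uses $Z_v^1$. So the agent has an alternative of cost at most $0$, and the right side of \eqref{e:stable} at $Z_v^0$ is at most the weight of $G_v$.
\item If $v=1$, then $O_v$ is on and the writer can join it at cost $0$. So the right side of \eqref{e:stable} at $Z_v^1$ is at most the weight of $Z_v^0$.
\end{itemize}
Both cases contradict stability. The assignment is therefore settled, and Step~1 yields a local optimum of $V$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:non}}

\begin{proof}
We need sets $X,Y\in\cS$, an element $a\in X\setminus Y$, and distinct elements $b,c\in Y\setminus X$ such that
\begin{equation}\label{e:abc}
\text{every }Z\in\cS\text{ with }Z\subseteq(X\cup Y)-a\text{ contains }b\text{ and }c.
\end{equation}
This is essentially \cite[Lemma A.1]{HP}, and we recall the argument. As basis exchange fails, there are $X,Y\in\cS$ and $x\in X\setminus Y$ with $X-x+y\notin\cS$ for all $y\in Y\setminus X$. Choose them with $|Y\setminus X|$ minimum.

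Suppose that $|Y\setminus X|\ge2$. For every $Z\in\cS$ inside $(X\cup Y)-x$, the triple $(X,Z,x)$ violates basis exchange too, so $Z\setminus X=Y\setminus X$ by minimality. Take $a=x$ and any two elements $b,c$ of $Y\setminus X$. Otherwise $Y\setminus X$ consists of a single element $a$, and $|X\setminus Y|\ge2$ because $Y\neq X-x+a$. The only member of $\cS$ inside $(X\cup Y)-a=X$ is $X$. So \eqref{e:abc} holds after interchanging $X$ and $Y$.

Give each player $i\in\{1,2\}$ her own copy of $\cS$, with copies $X_i,Y_i,a_i,b_i,c_i$. Identify $b_1$ with $a_2$ and call this resource $u$. Identify $c_1$ with $b_2$ and call it $v$. All other resources stay private. Resource $a_1$ has fixed cost $3$, and $u$ and $v$ have fixed cost $2$. The remaining resources of $X_i\cup Y_i$ cost $0$, and all others cost $5$.

Suppose that $(S,p)$ is a PNE. Nobody pays for a resource that she does not use. Player~1 pays at most $3$, since she can buy $X_1$, and player~2 pays at most $2$, since she can buy $X_2$. Hence $S_i\subseteq X_i\cup Y_i$. By \eqref{e:abc}, $S_1$ contains $a_1$ or both of $u$ and $v$, and $S_2$ contains $u$ or $v$.

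If $a_1\in S_1$, then player~1 pays $3$ for $a_1$ and nothing for any other resource. So player~2 pays in full for $u$ or for $v$. Player~1 can then obtain $Y_1$ for at most $2$, a contradiction.

If $a_1\notin S_1$, then $u$ and $v$ are both bought. Player~2 can obtain $X_2$ by paying only $p_2^u$, and $Y_2$ by paying only $p_2^v$. Hence $p_2^u+p_2^v\le\min\{p_2^u,p_2^v\}$, and both payments are zero. Player~1 then pays at least $4$, again a contradiction.
\end{proof}

\end{document}
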